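\documentclass[11pt,letterpaper]{amsart}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=cyan]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title[A short proof of Bonnet--Myers for $Q$-curvature]{A short proof of the Bonnet--Myers type theorems for $Q$-curvature on four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^4,g)$ be a complete connected four-manifold with $Q_g\geq 6k^2$ and $R_g\geq -12k$, where $k>0$. Jiang, Li and Wang proved that either $\Ric_g=-3kg$, or $M^4$ is compact and $R_g\geq 12k$. We give a short proof. Outside the first case, the function $u=(R_g+12k)/\sqrt{R_g+24k}$ makes the tensor $\Ric_g-u^{-1}(\Delta_gu)g$ strictly positive, and Bochner's formula along one minimizing curve then gives compactness. The same computation yields their diameter bound $4\pi/\sqrt{15\theta}$ when $R_g>0$ and $Q_g\geq\theta R_g$.
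\end{abstract}

\maketitle

\section{Introduction}

The $Q$-curvature of a Riemannian four-manifold $(M^4,g)$ is built from the scalar curvature $R_g$ and the Ricci tensor $\Ric_g$ by
\begin{equation}\label{eq:Q}
Q_g=\frac16\left(-\Delta_gR_g-3|\Ric_g|^2+R_g^2\right).
\end{equation}
All manifolds in this paper are smooth, connected and without boundary.

When $M^4$ is compact, the total $Q$-curvature depends only on the conformal class. Gursky \cite[Theorem B]{Gursky} proved that a compact four-manifold with nonnegative Yamabe invariant satisfies
\begin{equation}\label{eq:Gursky}
\int_{M^4}Q_g\,\ud V_g\leq 16\pi^2.
\end{equation}
If this integral and the Yamabe invariant are both positive, Chang, Gursky and Yang \cite{CGY} found a conformal metric of positive Ricci curvature.

Compactness is a hypothesis in these results, whereas in the Bonnet--Myers theorem \cite{Myers} it is the conclusion. Chang, Hang and Yang \cite{CHY} reached a conclusion of the latter kind for complete conformal metrics on domains of $\mathbb S^4$, under bounds on $Q_g$, $R_g$ and $\nabla R_g$. The general statement is due to Jiang, Li and Wang.

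\begin{theorem}[{\cite[Theorem 1.1]{JLW}}]\label{thm:main}
Let $k>0$, and let $(M^4,g)$ be a complete four-manifold with
\begin{equation}\label{eq:hyp}
Q_g\geq 6k^2\quad\text{and}\quad R_g\geq -12k.
\end{equation}
Unless $\Ric_g=-3kg$, the manifold $M^4$ is compact and $R_g\geq 12k$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.3]{JLW}}]\label{cor:pi1}
If moreover $R_g>-12k$, then $\pi_1(M^4)$ is finite and $|\pi_1(M^4)|\int_{M^4}Q_g\,\ud V_g\leq 16\pi^2$.
\end{corollary}

Their second theorem bounds the diameter.

\begin{theorem}[{\cite[Theorem 1.4]{JLW}}]\label{thm:diam}
Let $\theta>0$, and let $(M^4,g)$ be a complete four-manifold with $R_g\geq0$ and $Q_g\geq\theta R_g$. Unless $\Ric_g=0$, the manifold $M^4$ is compact, $R_g\geq24\theta$, and $\diam(M^4,g)\leq 4\pi/\sqrt{15\theta}$.
\end{theorem}

The proof in \cite{JLW} rests on the conformal Ricci tensor
\[
\Ric_g-\sigma\frac{\Delta_gu}{u}\,g
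\]
of Shen and Ye \cite{ShenYe}. For $u=R_g+12k$ and $\sigma=\frac12$, the lower bound obtained from \eqref{eq:hyp} is zero, and Theorem \ref{thm:main} is reached in three stages. The second variation formula and the Allegretto--Piepenbrink theorem give compactness when $\inf R_g>-12k$. A further argument of this type shows that $(R_g+12k)g$ is complete when $R_g>-12k$. Finally, a Bakry--\'Emery Laplacian comparison, Calabi's barriers and an Omori--Yau argument improve $R_g>-12k$ to $R_g\geq12k$. One may therefore ask: \textbf{is there a weight whose conformal Ricci tensor is strictly positive from the start?}

There is one. If $Q_g\geq6k^2$ and $R_g>-12k$, then
\begin{equation}\label{eq:intro}
u=\frac{R_g+12k}{\sqrt{R_g+24k}}
\qquad\text{satisfies}\qquad
\Ric_g-\frac{\Delta_gu}{u}\,g\geq\frac{18k^2}{R_g+24k}\,g.
\end{equation}
The right-hand side stays positive as $R_g\to-12k$, so the last two stages are not needed. We also replace the first stage by a Riccati argument on a finite interval, which uses no rays and no limits. The proofs of both theorems require only Bochner's formula, the strong maximum principle, the Hopf--Rinow theorem and the smoothness of a distance function off the cut locus.

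\begin{remark}
The weight \eqref{eq:intro} and the compactness criterion in Theorem \ref{thm:compact} appear to be new. The other ingredients have precedents, although we prove all of them here.

Lemma \ref{lem:R} combines \cite[Lemmas 2.1 and 4.1]{JLW}, which adapt observations of Chang--Gursky--Yang \cite{CGY} and Gursky--Malchiodi \cite{GM}; see also Li \cite[Lemma 3.2]{Li}. Lemma \ref{lem:Riccati} is the Riccati form of the Shen--Ye inequality, derived in another way by Hong and Wang \cite[Proposition 2.1]{HW}. Making the conformal metric complete by changing it outside a compact set is a standard device, used for instance by Jin \cite[Proposition 2.1]{Jin}.

Our two monotone functions $\mu$ and $m$ are counterparts of the functions $p$ and $a$ in \cite[Section 3]{JLW}. Adding a multiple of a Riccati variable to a logarithm, and treating separately the range where that variable is below $-1$, has a parallel in the volume estimates of \cite[Section 4]{HW}. The constant in Theorem \ref{thm:diam} is that of Shen and Ye's diameter estimate with $\sigma=\frac12$.
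\end{remark}

Section \ref{sec:lemmas} establishes \eqref{eq:intro} and the Riccati inequality. Section \ref{sec:compact} turns them into compactness, and Section \ref{sec:proofs} deduces the three statements above. Section \ref{sec:further} comments on the choice of weight and on the diameter.

\section{Key lemmas}\label{sec:lemmas}

Derivatives and norms are taken with respect to $g$. In the first two lemmas, $e$ is an arbitrary unit tangent vector and $\lambda=\Ric_g(e,e)$.

\begin{lemma}\label{lem:R}
Every four-manifold satisfies
\begin{equation}\label{eq:DeltaR}
\Delta R_g\leq 2\lambda R_g-4\lambda^2-6Q_g.
\end{equation}
If \eqref{eq:hyp} holds for some $k\geq0$, then $S:=R_g+12k$ satisfies
\begin{equation}\label{eq:DeltaS}
\Delta S\leq 2\lambda S-4(\lambda+3k)^2,
\end{equation}
and either $\Ric_g=-3kg$ or $S>0$ everywhere.
\end{lemma}

\begin{proof}
Complete $e$ to an orthonormal basis. The other three diagonal entries of $\Ric_g$ add up to $R_g-\lambda$, so $3|\Ric_g|^2\geq3\lambda^2+(R_g-\lambda)^2$. Substituting this in \eqref{eq:Q} gives \eqref{eq:DeltaR}, and $6Q_g\geq36k^2$ then gives \eqref{eq:DeltaS}.

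In particular $S\geq0$ and $\Delta S\leq2|\Ric_g|S$. By the strong maximum principle, $S>0$ everywhere or $S\equiv0$. In the second case, \eqref{eq:DeltaS} forces $\lambda=-3k$ for every $e$.
\end{proof}

The next lemma is \eqref{eq:intro} in the normalization $k=1$.

\begin{lemma}\label{lem:weight}
If $Q_g\geq6$ and $R_g>-12$, then the smooth positive function $u=(R_g+12)/\sqrt{R_g+24}$ satisfies
\[
\Ric_g-\frac{\Delta u}{u}\,g\geq\frac{18}{R_g+24}\,g\geq\frac{3}{4(1+u^2)}\,g.
\]
\end{lemma}

\begin{proof}
Put $S=R_g+12$ and $T=R_g+24$. Then $u=T^{1/2}-12T^{-1/2}$ is an increasing concave function of $T$, with logarithmic derivative $(T+12)/(2TS)$. Concavity, \eqref{eq:DeltaS} and $T+12\geq S$ give, in this order,
\begin{align*}
\frac{\Delta u}{u}\leq\frac{T+12}{2TS}\,\Delta S
&\leq\frac{T+12}{T}\,\lambda-\frac{2(T+12)}{TS}(\lambda+3)^2\\
&\leq\lambda+\frac{12\lambda-2(\lambda+3)^2}{T}
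=\lambda-\frac{2\lambda^2+18}{T}.
\end{align*}
This proves the first inequality. The second holds because $u^2=T-24+144/T$, so that $T\leq24(1+u^2)$.
\end{proof}

We now pass to curves. A function on $M^4$ and its restriction to a curve are denoted by the same letter, and a prime is the derivative in $g$-arc length.

\begin{lemma}\label{lem:Riccati}
Let $(M^4,g)$ be complete. Suppose that a smooth function $u>0$ and a function $V$ satisfy
\begin{equation}\label{eq:V}
\Ric_g-\frac{\Delta u}{u}\,g\geq Vg.
\end{equation}
Let $p\neq q$ be points of $M^4$ and $L=d_g(p,q)$. Then there are a unit speed curve $\gamma:[0,L]\to M^4$ starting at $p$, and smooth functions $m,H$ on $(0,L)$, such that along $\gamma$
\begin{equation}\label{eq:m}
u'=m-uH,\qquad m'\leq-u\left(\tfrac13H^2+V\right).
\end{equation}
Moreover, $\mu:=m/u$ satisfies
\begin{equation}\label{eq:mu}
\mu'\leq-\mu^2+\mu H-\tfrac13H^2-V\leq-\tfrac14\mu^2-V.
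\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth function $\tilde u>0$ that equals $u$ on the ball $B_g(p,L)$ and equals $1$ outside a compact set. The metric $h=\tilde u^2g$ is complete, so an $h$-minimizing geodesic joins $p$ to $q$. Its $g$-length is at least $L$. Parametrize it by $g$-arc length, and let $\gamma$ be the restriction to $[0,L]$.

For $0<s<L$, the point $\gamma(s)$ lies in $B_g(p,L)$ and is an interior point of this minimizing geodesic. Hence $f=d_h(p,\cdot)$ is smooth near $\gamma(s)$ and satisfies $|\nabla f|=u$ there, with $\nabla f=u\gamma'$ along $\gamma$. Set
\[
m=\Delta f,\qquad H=(m-u')/u.
\]
Differentiating $|\nabla f|^2=u^2$ gives $\Hess f(\gamma',\cdot)=\ud u$. So in an orthonormal basis that begins with $\gamma'$, the first row of $\Hess f$ has norm $|\nabla u|$, and the last three diagonal entries add up to $m-u'=uH$. Thus
\[
|\Hess f|^2\geq|\nabla u|^2+\tfrac13u^2H^2.
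\]
Bochner's formula for $f$ reads
\[
u\Delta u+|\nabla u|^2=|\Hess f|^2+um'+u^2\Ric_g(\gamma',\gamma').
\]
The last two displays and \eqref{eq:V} give \eqref{eq:m}. Finally, \eqref{eq:mu} follows from $\mu'=m'/u-\mu(\mu-H)$ and
\[
\mu^2-\mu H+\tfrac13H^2=\tfrac14\mu^2+\tfrac13\left(H-\tfrac32\mu\right)^2.\qedhere
\]
\end{proof}

The last lemma records the usual comparison for Riccati inequalities.

\begin{lemma}\label{lem:ODE}
Let $y$ be a $C^1$ function of one variable.
\begin{enumerate}
\item[(i)] If $y'\leq-ay^2-b$ on an interval, with constants $a,b>0$, then the interval has length at most $\pi/\sqrt{ab}$.
\item[(ii)] If $y'\leq-\frac14y^2$ on $(0,L)$, then $-4/(L-s)\leq y(s)\leq4/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the derivative of $\arctan(\sqrt{a/b}\,y)$ is at most $-\sqrt{ab}$. In (ii), $y$ is nonincreasing and $(1/y)'\geq\frac14$ wherever $y\neq0$. Integrate this over $(0,s)$ if $y(s)>0$, and over $(s,L)$ if $y(s)<0$.
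\end{proof}

\section{A decaying conformal Ricci bound implies compactness}\label{sec:compact}

The lower bound in Lemma \ref{lem:weight} tends to zero as $u\to\infty$. The point of the following proof is that $u$ can become large only near the end of the curve $\gamma$.

\begin{theorem}\label{thm:compact}
Let $(M^4,g)$ be complete. If a smooth function $u>0$ and a constant $c>0$ satisfy
\[
\Ric_g-\frac{\Delta u}{u}\,g\geq\frac{c}{1+u^2}\,g,
\]
then $M^4$ is compact.
\end{theorem}

\begin{proof}
Fix $p\in M^4$, and let $A$ be the maximum of $u$ on the closed unit ball about $p$. Take any $q$ with $L=d_g(p,q)>1$, and apply Lemma \ref{lem:Riccati} with $V=c/(1+u^2)$. We shall bound $L$ in terms of $A$ and $c$.

By \eqref{eq:mu} and Lemma \ref{lem:ODE}(ii), we have $\mu(1)\leq4$. Also $u(1)\leq A$, and $m$ is decreasing by \eqref{eq:m}. Hence $m\leq4A$ on $[1,L)$. On this interval, \eqref{eq:m} and $-2uH\leq1+u^2H^2$ give
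\[
\bigl(\log(1+u^2)\bigr)'=\frac{u(2m-2uH)}{1+u^2}
\leq u\left(H^2+\frac{8A+1}{1+u^2}\right)\leq-Cm',
\]
where $C=\max\{3,(8A+1)/c\}$. Integrating from $1$, we get
\begin{equation}\label{eq:log}
\log(1+u^2)\leq\log(1+A^2)+C(4A-m)\qquad\text{on }[1,L).
\end{equation}

Define $K>A$ by $\log(1+K^2)=\log(1+A^2)+C(4A+1)$. If $u(s)=K$ for some $s\in[1,L)$, then \eqref{eq:log} gives $m(s)\leq-1$, that is, $\mu(s)\leq-1/K$. By Lemma \ref{lem:ODE}(ii), this forces $s\geq L-4K$. Since $u(1)<K$, it follows that $u<K$ on the possibly empty interval $[1,L-4K)$. There \eqref{eq:mu} gives
\[
\mu'\leq-\frac14\mu^2-\frac{c}{1+K^2},
\]
and Lemma \ref{lem:ODE}(i) yields
\begin{equation}\label{eq:L}
L\leq1+4K+2\pi\sqrt{(1+K^2)/c}.
\end{equation}
The right-hand side does not depend on $q$. Thus $(M^4,g)$ is bounded and complete, hence compact.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:diam}}\label{sec:proofs}

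Since $|\Ric_g|^2\geq R_g^2/4$, formula \eqref{eq:Q} shows that
\begin{equation}\label{eq:min}
R_g^2\geq24Q_g\qquad\text{at any minimum point of }R_g.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Replacing $g$ by $kg$, we may assume $k=1$. By Lemma \ref{lem:R}, either $\Ric_g=-3g$ or $R_g>-12$ everywhere. In the second case, $M^4$ is compact by Lemma \ref{lem:weight} and Theorem \ref{thm:compact}. Then \eqref{eq:min} gives $|\min R_g|\geq12$, and since $R_g>-12$ this means $\min R_g\geq12$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:pi1}]
The universal cover satisfies the same hypotheses. By Theorem \ref{thm:main}, it is compact with positive scalar curvature. So $\pi_1(M^4)$ is finite, and \eqref{eq:Gursky} applies to the cover, whose total $Q$-curvature is $|\pi_1(M^4)|\int_{M^4}Q_g\,\ud V_g$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:diam}]
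By Lemma \ref{lem:R} with $k=0$, either $\Ric_g=0$ or $R_g>0$ everywhere. In the second case, put $u=\sqrt{R_g}$. Then
\[
\frac{\Delta u}{u}=\frac{\Delta R_g}{2R_g}-\frac{|\nabla u|^2}{u^2},
\]
so \eqref{eq:DeltaR} shows that \eqref{eq:V} holds with $V=3\theta+|\nabla u|^2/u^2$. Apply Lemma \ref{lem:Riccati} to any two distinct points. Along $\gamma$ we have $V\geq3\theta+(\mu-H)^2$, and the first inequality in \eqref{eq:mu} gives
\[
\mu'\leq-2\mu^2+3\mu H-\tfrac43H^2-3\theta
=-\tfrac5{16}\mu^2-\tfrac43\left(H-\tfrac98\mu\right)^2-3\theta.
\]
By Lemma \ref{lem:ODE}(i), the two points are at distance at most $4\pi/\sqrt{15\theta}$. Hence $M^4$ is compact. At a minimum point of $R_g$, \eqref{eq:min} gives $R_g^2\geq24\theta R_g$, so $R_g\geq24\theta$ everywhere.
\end{proof}

\section{Further discussions}\label{sec:further}

We first explain the choice of weight, with $k=1$ and $S=R_g+12>0$. For a power $u=S^\sigma$ with $0<\sigma\leq1$, inequality \eqref{eq:DeltaS} gives
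\[
\lambda-\frac{\Delta u}{u}\geq(1-2\sigma)\lambda+\frac{4\sigma(\lambda+3)^2}{S}.
\]
For $\sigma=\frac12$, which corresponds to the choice in \cite{JLW}, the right-hand side is nonnegative but vanishes at the hyperbolic value $\lambda=-3$. For $\sigma=1$, its minimum over $\lambda$ is $3-S/16$, which is positive only for $S<48$. The weight $S/\sqrt{S+12}$ behaves like $S$ near zero and like $S^{1/2}$ at infinity, and so it uses each exponent where that exponent works.

The ellipsoids in \cite[Example 6.1]{JLW} show that the diameter in the compact case of Theorem \ref{thm:main} has no bound in terms of $k$ alone. Consequently, the lower bound in \eqref{eq:intro} cannot be replaced by a positive constant depending only on $k$, as required by the spectral diameter estimates of \cite{ShenYe,AX}. A little more information does suffice. Since $u$ is an increasing function of $R_g$, estimate \eqref{eq:L} bounds the diameter explicitly in terms of $k$ and the maximum of $R_g$ on any one closed ball of radius $k^{-1/2}$.

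\end{document}
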